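\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Str}{\textsc{String}}
\newcommand{\Can}{\textsc{Canon}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof that almost all string graphs are\\ intersection graphs of plane convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pach, Reed, and Yuditsky proved that almost every string graph splits into five cliques, two of which have no edge between them, and deduced that almost every string graph can be represented by plane convex sets. Their argument refines a general structure theorem for hereditary properties, which rests on the regularity lemma. We give a short, self-contained proof that uses neither. We show that in \emph{every} large string graph on $n$ vertices, either the neighborhood of some vertex can be described in $(3/4-\epsilon)n$ bits, given the rest of the graph, or the vertex set splits into eight cliques in an explicit way. The theorem follows by induction on $n$, with an exponentially small proportion of exceptions.
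\end{abstract}

\section{Overview}

A \emph{string} is a simple arc in the plane. A graph is a \emph{string graph} if one can assign a string to each vertex so that two strings meet exactly when their vertices are adjacent. We write $\Str_n$ for the set of string graphs on the vertex set $V=\{1,\ldots,n\}$. A statement holds for \emph{almost all} string graphs if the proportion of $\Str_n$ for which it fails tends to $0$.

These graphs go back to Benzer~\cite{Be59} and Sinden~\cite{Si66}. An individual string graph can be very complicated, and recognizing one is NP-hard~\cite{Kr91}. A typical one is much simpler. Call a partition of the vertex set into four parts \emph{canonical} if three parts are cliques and the fourth is the union of two cliques with no edge between them. A graph with such a partition is also called \emph{canonical}, and $\Can_n$ is the set of canonical graphs on $V$. Janson and Uzzell~\cite{JaU17} conjectured that almost all string graphs are canonical. Pach, Reed, and Yuditsky~\cite{PRY} proved this, with parts of almost equal size. The purpose of this paper is to give a simpler proof of their theorem, in the following form.

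\begin{theorem}\label{main}
There is a constant $c>0$ such that, for all large $n$, all but at most $2^{-cn}|\Str_n|$ graphs in $\Str_n$ have a canonical partition in which the sizes of any two of the four parts differ by at most $\sqrt n$.
\end{theorem}

The statement in~\cite{PRY} has $o(1)$ in place of $2^{-cn}$ and $n^{1-\epsilon}$ in place of $\sqrt n$. The sharper bounds cost no extra work. We also need the following converse from~\cite{PRY}, and we include a proof.

\begin{theorem}\label{convex}
Every canonical graph is an intersection graph of plane convex sets, and also a string graph.
\end{theorem}

\begin{corollary}
Almost all string graphs are intersection graphs of plane convex sets.
\end{corollary}

Our proof of Theorem~\ref{main} needs no regularity lemma, stability theorem, or Ramsey theorem, and no earlier estimate of $|\Str_n|$. The only results quoted without proof are the Hanani--Tutte theorem for $K_5$, Hoeffding's inequality, and textbook facts about entropy.

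Section~\ref{cheap} reviews the earlier methods and states a dichotomy, Theorem~\ref{dichotomy}, that holds for every large string graph. Theorem~\ref{convex} is proved in Section~\ref{drawing}, and the dichotomy in Section~\ref{structure}. In Section~\ref{count} we deduce Theorem~\ref{main} by counting.

\section{Typical graphs in a hereditary family and cheap vertices}\label{cheap}

A family of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. Alekseev~\cite{Al92} and Bollob\'as and Thomason~\cite{BoT97} determined the number of $n$-vertex graphs in any such family up to a factor $2^{o(n^2)}$. Using their theorem, Pach and T\'oth~\cite{PaT06} showed that $|\Str_n|=2^{(3/8+o(1))n^2}$. Janson and Uzzell~\cite{JaU17} then described typical string graphs at the level of graph limits.

The proof in~\cite{PRY} starts from the structure theorem of Alon, Balogh, Bollob\'as, and Morris~\cite{ABBM}, which is proved with the regularity lemma and has to be modified for the purpose. It yields a partition with up to $n^{1-\epsilon}$ exceptional vertices, and these are eliminated by a long sequence of counting arguments. Norin and Yuditsky~\cite{NoY} later showed how to eliminate the exceptional vertices for a large class of hereditary families, again with~\cite{ABBM} as the main tool.

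We use instead the inductive scheme of Kleitman and Rothschild~\cite{KlR75} (see also~\cite{EKR76,KPR87}). One deletes a vertex that has few possible neighborhoods, and if there is none, one classifies all vertices by their adjacencies to a small seed. The closest precedent for Theorem~\ref{dichotomy} is in~\cite{NoY}, where the cost of a vertex is measured by Kolmogorov complexity. We measure it by conditional entropy. This turns out to be enough to find the whole structure, with no approximate partition given in advance.

\smallskip

We need some notation. Logarithms are to base $2$, and $h$ is the binary entropy function. We use the bound $\sum_{i\le pm}\binom mi\le 2^{h(p)m}$ for $p\le 1/2$, and the fact that $h(1/100)<1/8$. Since a string meets itself, \emph{we regard every vertex as adjacent to itself}, so the neighborhood $N(v)$ contains $v$. Put $\sigma(u,v)=1$ if $u$ and $v$ are adjacent, and $\sigma(u,v)=-1$ otherwise.

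The \emph{trace} of a vertex $x$ on a set $T\subseteq V$ is $N(x)\cap T$. Let $\cP_T$ be the partition of $V$ according to traces on $T$, and let $H(T)$ be the entropy of the trace on $T$ of a uniformly random vertex. For a partition $\cP$ of $V$, ignoring empty classes, put
$$H(v\mid\cP)=\sum_{C\in\cP}\frac{|C|}{n}\,h\!\left(\frac{|N(v)\cap C|}{|C|}\right).$$
This is the entropy of $\sigma(v,x)$ for a uniformly random vertex $x$, conditioned on the class of $x$. It cannot increase when $\cP$ is refined. The chain rule and subadditivity give
\begin{equation}\label{entropy}
H(T\cup\{v\})=H(T)+H(v\mid\cP_T),\qquad
H(T)\le\log|\cP|+\sum_{u\in T}H(u\mid\cP).
\end{equation}
Throughout, $k=\lfloor\frac12\log n\rfloor$.

\begin{definition}
A vertex $v$ is \emph{$\epsilon$-cheap} if $H(v\mid\cP_T)\le 3/4-\epsilon$ for some set $T\subseteq V\setminus\{v\}$ with $|T|\le k$. A graph is \emph{stacked} if its vertex set can be partitioned into eight possibly empty cliques $Y_1,\ldots,Y_4,Z_1,\ldots,Z_4$ so that no edge joins $Z_i$ to $Y_i$, or to $Z_j$ with $j\ne i$.
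\end{definition}

The name refers to the pattern of permitted edges, which is $K_4$ with one more vertex stacked in each face. If at most one $Z_i$ is nonempty, the graph is canonical.

\begin{theorem}\label{dichotomy}
There is an $\epsilon>0$ such that every sufficiently large string graph is stacked or has an $\epsilon$-cheap vertex.
\end{theorem}

Graphs with a cheap vertex are easy to count.

\begin{lemma}\label{cheapcount}
At most $2^{(3/4-\epsilon+o(1))n}|\Str_{n-1}|$ graphs in $\Str_n$ have an $\epsilon$-cheap vertex.
\end{lemma}

\begin{proof}
Choose $v$, $T$, and $N(v)\cap T$ in $2^{O(\log^2n)}$ ways, and $G-v$ in $|\Str_{n-1}|$ ways. This determines $\cP_T$, which has at most $\sqrt n$ classes. Choose the numbers $|N(v)\cap C|$ for $C\in\cP_T$ in at most $(n+1)^{\sqrt n}$ ways. The number of choices for $N(v)$ is then at most
$$\prod_{C\in\cP_T}\binom{|C|}{|N(v)\cap C|}\le 2^{nH(v\mid\cP_T)}\le 2^{(3/4-\epsilon)n}.\qedhere$$
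\end{proof}

To find the seed we use shattering, a tool that also appears in~\cite{Al92,ABBM}. A family $\cF$ \emph{shatters} a set $S$ if every subset of $S$ equals $F\cap S$ for some $F\in\cF$.

\begin{lemma}[Pajor~\cite{Pa85}]\label{pajor}
A family $\cF$ of subsets of a finite set shatters at least $|\cF|$ sets.
\end{lemma}

\begin{proof}
Use induction on the size of the ground set, the empty case being trivial. Fix an element $e$, split $\cF$ into the members that contain $e$ and those that do not, and delete $e$. A set $S$ shattered by one of the two resulting families is shattered by $\cF$. If $S$ is shattered by both, then $\cF$ also shatters $S\cup\{e\}$.
\end{proof}

\section{Canonical graphs and convex sets---Proof of Theorem~\ref{convex}}\label{drawing}

We follow the construction in~\cite{PRY}. As noted in~\cite{JaU17}, the statement also follows from work of Kratochv\'il and Kub\v{e}na~\cite{KrK98}.

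Let $F_1,\ldots,F_5$ be the five cliques, with no edge between $F_4$ and $F_5$. Let $D_1,D_2$ be the closed unit disks centered at $(\pm1,0)$. Let $D_3,D_4,D_5$ have centers $(0,\frac5{12})$, $(0,\frac34)$, $(0,\frac7{24})$ and radii $\frac1{12}$, $\frac14$, $\frac1{24}$. The disks $D_4$ and $D_5$ are disjoint. Any other two disks $D_i,D_j$ touch externally at a point $t_{ij}$, and these points are distinct.

We assign a finite set of points to each vertex. Fix two interior points of $D_i$ and give them to every vertex of $F_i$. For each touching pair $i<j$ and each $w\in F_j$, choose a point $p_{iw}$ on the boundary of $D_i$ within a small distance $\delta$ of $t_{ij}$, all these points being distinct. Give $p_{iw}$ to $w$ and to its neighbors in $F_i$. Let $K_u$ be the convex hull of the points given to $u$.

Adjacent vertices share a point. Suppose $u\in F_i$ and $w\in F_j$ are nonadjacent, with $i<j$. If $(i,j)=(4,5)$, then $K_u$ and $K_w$ lie within $\delta$ of two disjoint disks, so they are disjoint. Otherwise, let $\ell$ be the tangent to $D_i$ at $p_{iw}$. The points of $u$ near $t_{ij}$ belong to $D_i\setminus\{p_{iw}\}$, so they lie strictly on the $D_i$ side of $\ell$. The only point of $w$ near $t_{ij}$ is $p_{iw}\in\ell$. As $\delta\to0$, the line $\ell$ tends to the common tangent at $t_{ij}$, while the remaining points of $u$ and of $w$ tend to points of $D_i\setminus\{t_{ij}\}$ and $D_j\setminus\{t_{ij}\}$, respectively. So for small $\delta$, an open half-plane bounded by $\ell$ contains $K_u$ and misses $K_w$. Hence the sets $K_u$ represent the graph.

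Finally, rotate the plane so that all the chosen points have distinct $x$-coordinates, and join the points of each vertex $u$ from left to right. This gives a string inside $K_u$, and these strings represent the same graph.\qed

\section{Graphs with no cheap vertex---Proof of Theorem~\ref{dichotomy}}\label{structure}

In this section $G$ runs through a sequence of string graphs with $n\to\infty$, and all vertices and sets may vary along the sequence. Each assertion is proved for an arbitrary sequence of choices, so its error term is uniform in those choices. To show that a quantity is $o(1)$, we may suppose that it is $\Omega(1)$ along a subsequence and pass to that subsequence.

A pair $(A,B)$ of nonempty sets of vertices is \emph{quasirandom} if
$$\max_{A'\subseteq A,\ B'\subseteq B}\Bigl|\sum_{a\in A',\,b\in B'}\sigma(a,b)\Bigr|=o(|A||B|).$$
This property passes to subsets of sizes $\Omega(|A|)$ and $\Omega(|B|)$. A set $A$ is \emph{dense} if $\Omega(|A|^2)$ pairs in $A\times A$ are adjacent, and is a \emph{near-clique} if all but $o(|A|^2)$ are. A triple $x,y,z$ is \emph{odd} if $\sigma(x,y)=\sigma(x,z)\sigma(y,z)$. A triple that is not odd consists of three distinct vertices inducing an independent set or a path.

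\subsection{Forbidden configurations}

Consider the fifteen subsets of $\{1,\ldots,5\}$ of size one or two, written $i$ and $ij$. A family of sets $\gamma_\alpha$ indexed by them is a \emph{$K_5$-configuration} if $\gamma_i$ meets $\gamma_{ij}$ for all $i\neq j$, and $\gamma_\alpha\cap\gamma_\beta=\emptyset$ whenever $\alpha\cap\beta=\emptyset$. Nothing is required of the pairs $\gamma_{ij},\gamma_{il}$. The following obstruction is the one used in~\cite{PaT06,JaU17,PRY}.

\begin{lemma}\label{K5}
There is no $K_5$-configuration of path-connected sets in the plane.
\end{lemma}

\begin{proof}
Pick $p_i\in\gamma_i$, and join $p_i$ to $p_j$ by a path in $\gamma_i\cup\gamma_{ij}\cup\gamma_j$. This maps $K_5$ continuously into the plane so that any two vertex-disjoint edges have disjoint images. By the Hanani--Tutte theorem~\cite{Ch34,Tu70}, no such map exists.
\end{proof}

We find configurations with the usual telescoping argument (see, e.g.,~\cite{LoS06}).

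\begin{lemma}\label{embed}
Let a fixed finite set of indices be divided into groups. For each index $\alpha$, draw a vertex $x_\alpha$ uniformly and independently from a set $A_\alpha$, where $(A_\alpha,A_\beta)$ is quasirandom whenever $\alpha$ and $\beta$ are in different groups. Prescribe $\sigma(x_\alpha,x_\beta)$ for some pairs of indices. If, for each group, the prescriptions inside that group hold with probability $\Omega(1)$, then all prescriptions hold together with probability $\Omega(1)$.
\end{lemma}

\begin{proof}
The probability in question is the expectation of a product of factors $\frac12(1\pm\sigma(x_\alpha,x_\beta))$. One at a time, replace each factor that joins two groups by $\frac12$. If all variables except $x_\alpha$ and $x_\beta$ are fixed, the product of the other factors is a constant in $[0,1]$ times the indicator of a set $A'\times B'\subseteq A_\alpha\times A_\beta$. So each replacement changes the expectation by $o(1)$. At the end, the expectation factors over the groups and is $\Omega(1)$.
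\end{proof}

\begin{corollary}\label{forbid}
Let $A_2,A_3,A_4$ be pairwise quasirandom.
\begin{enumerate}
\item[(a)] If $A_1$ forms a quasirandom pair with each of them, then $A_1$ is dense.
\item[(b)] If they are dense, and each of $W_1,W_2,W_3$ forms a quasirandom pair with each of them, then almost all triples in $W_1\times W_2\times W_3$ are odd.
\item[(c)] If they are near-cliques, and every subset of a triple $U$ is the trace of $\Omega(|A_i|)$ vertices of $A_i$ for each $i=2,3,4$, then $U$ is odd for large $n$.
\item[(d)] Suppose $A_1,\ldots,A_4$ are pairwise quasirandom near-cliques. Let $M=N(w)\cup N(z)$, where $w$ and $z$ are equal or adjacent. Then it is impossible that, for all four $i$, both $A_i\cap M$ and $A_i\setminus M$ have size $\Omega(|A_i|)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If one of the statements fails, we use Lemma~\ref{embed} to find a $K_5$-configuration, contradicting Lemma~\ref{K5}. Put $S_i=\{i\}\cup\{ji:j<i\}$. We group the indices as follows, much as in~\cite{JaU17,PRY}.
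\begin{center}
\begin{tabular}{l|c|c|c|c}
 & first group & in $A_2$ & in $A_3$ & in $A_4$\\ \hline
(a) & $1,2,3,4,5$ & $12,13,23$ & $14,24,34$ & $15,25,35,45$\\
(b), (c): independent set & $1,2,3$ & $12,13,23$ & $S_4$ & $S_5$\\
(b), (c): path & $1,12,2$ & $S_3$ & $S_4$ & $S_5$\\
(d): all indices except $1$ & $S_2$ & $S_3$ & $S_4$ & $S_5$
\end{tabular}
\end{center}
Inside a group $S_i$, the only requirement is that $x_i$ be adjacent to the other vertices. In a dense set this has probability $\Omega(1)$, by convexity. In a near-clique it has probability $1-o(1)$, even if each vertex is drawn from its own subset of positive proportion. Inside the remaining groups of the last three columns there is no requirement.

(a) Draw the first group from $A_1$. If $A_1$ has $o(|A_1|^2)$ adjacent pairs, these five vertices are pairwise nonadjacent with probability $1-o(1)$.

(b) If the statement fails, then a positive proportion of the triples are independent, or a positive proportion are paths with middle vertex in one particular coordinate. Draw the first group from $W_1,W_2,W_3$, in the appropriate order.

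(c) If $U$ is not odd, assign its vertices to the first group. Apply Lemma~\ref{embed} to the other three groups, drawing each $x_\alpha$ from those vertices of its near-clique whose trace on $U$ meets the requirements of the configuration.

(d) Let $\gamma_1$ be the union of the strings of $w$ and $z$, which is path-connected. Draw the first group from $A_1$. In each of the four near-cliques, draw $x_\alpha$ from inside $M$ if $1\in\alpha$, and from outside $M$ otherwise.
\end{proof}

\subsection{Finding the partition}

Suppose Theorem~\ref{dichotomy} is false. Then there is a sequence of string graphs, none of them stacked, with $n\to\infty$ and
\begin{equation}\label{hyp}
H(v\mid\cP_T)\ge 3/4-o(1)\qquad\text{whenever } v\notin T \text{ and } |T|\le k.
\end{equation}
By the chain rule in~\eqref{entropy}, it follows that
\begin{equation}\label{hypT}
H(T)\ge(3/4-o(1))|T|\qquad\text{whenever } |T|\le k.
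\end{equation}
We show that these graphs are stacked for large $n$. We find a small seed, use it to partition the graph approximately, and then place every vertex exactly.

\begin{lemma}\label{seed}
There are pairwise quasirandom near-cliques $Q_1,\ldots,Q_4$ with $|Q_i|\to\infty$ and $|Q_i|\le k/8$.
\end{lemma}

\begin{proof}
For $r=1,2,3,4$ in turn, we find $r$ disjoint, pairwise quasirandom sets $A_1,\ldots,A_r$ of a common size $q\le k/8$, with $q\to\infty$. For $r=1$, take any set of size $\lfloor k/8\rfloor$.

Suppose we have them for some $r\le3$, and let $T$ be their union. By~\eqref{hypT}, the number of distinct traces on $T$ is at least
$$2^{(3/4-o(1))rq}\ge 2^{(r-1)q+q/4-o(q)}.$$
By Lemma~\ref{pajor}, these traces shatter at least as many sets. On the other hand, at most $r2^{(r-1)q+q/8}$ subsets of $T$ meet some $A_i$ in fewer than $q/100$ vertices. Hence there is a shattered set $S=A'_1\cup\cdots\cup A'_r$ with $A'_i\subseteq A_i$ and $|A'_i|=p:=\lceil q/100\rceil$. The sets $A_i'$ are still pairwise quasirandom.

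Choose $p$ independent, uniformly random subsets of $S$. With probability $1-o(1)$ they are distinct, and none is the trace of a vertex of $S$. Their $\pm1$ incidence matrix has at most $2^{4p}$ submatrices. By Hoeffding's inequality, each has a sum exceeding $p^{5/3}$ in absolute value with probability at most $2\exp(-p^{4/3}/6)$, so with probability $1-o(1)$ none does. Fix such a choice. Since $S$ is shattered, there are $p$ vertices with exactly these traces on $S$. They form a set $A'_{r+1}$ that is disjoint from $S$ and forms a quasirandom pair with each $A'_i$. This completes the step.

Now let $r=4$. By Corollary~\ref{forbid}(a), all four sets are dense. By part (b), almost all triples in each $A_i^3$ are odd. So there is an $a\in A_i$ such that $\sigma(x,y)=\sigma(x,a)\sigma(y,a)$ for almost all $x,y\in A_i$. Take for $Q_i$ the larger of $A_i\cap N(a)$ and $A_i\setminus N(a)$.
\end{proof}

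We now classify all vertices. Let $\sigma(x,Q_i)$ be the average of $\sigma(x,u)$ over $u\in Q_i$. For each $x\in V$, take the least $i$ that maximizes $|\sigma(x,Q_i)|$. Put $x$ in $V_i^+$ and set $s(x)=1$ if $\sigma(x,Q_i)\ge0$. Otherwise put $x$ in $V_i^-$ and set $s(x)=-1$. Let $V_i=V_i^+\cup V_i^-$. Corollary~\ref{forbid}(d), with $w=z=x$, gives
\begin{equation}\label{label}
\sigma(x,Q_i)=s(x)+o(1)\qquad\text{for every } x\in V_i.
\end{equation}

For a vertex $u$ and a set $B$, define
$$d_i(u)=\frac1n\sum_{C\in\{V_i^+,V_i^-\}}\min\bigl\{|C\cap N(u)|,\,|C\setminus N(u)|\bigr\},
\qquad b(u,B)=\frac1n\sum_{x\in B}\sigma(u,x).$$
Thus $d_i(u)$ is small if $u$ is almost complete or almost anticomplete to each of $V_i^+$ and $V_i^-$, and $b(u,B)$ is small if $N(u)$ contains about half of $B$. If $B$ is disjoint from $V_i$, and $\cR$ is the partition of $V$ into $V_i^+$, $V_i^-$, $B$, and the rest, then
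\begin{equation}\label{key}
H(u\mid\cR)\le 1-\frac{|V_i|}n+h(d_i(u))-\frac12\,b(u,B)^2.
\end{equation}
Indeed, $V_i^+$ and $V_i^-$ together contribute at most $h(d_i(u))$, by the concavity of $h$. The class $B$ contributes at most $|B|/n-b(u,B)^2/2$, because $h(\frac{1+t}2)\le1-\frac{t^2}2$. The last class contributes at most its size divided by $n$.

Inequality~\eqref{key} drives the rest of the proof. A vertex that is predictable on a quarter of the graph has used up all the saving that~\eqref{hyp} allows, so it must look random everywhere else.

\begin{lemma}\label{approx}
For every $i$ and every $j\ne i$:
\begin{enumerate}
\item[(a)] $|V_i|=(1/4+o(1))n$;
\item[(b)] the pairs $(Q_i,V_j)$ and $(V_i,V_j)$ are quasirandom;
\item[(c)] $\sigma(x,y)=s(x)s(y)$ for almost all $x,y\in V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $A$ \emph{$i$-good} if $|A|\to\infty$ and the average of $d_i$ over $A$ is $o(1)$. Let $A$ be $i$-good, and let $B$ and $\cR$ be as in~\eqref{key}. Let $T$ consist of the $\min\{|A|,k\}$ vertices $u\in A$ with the smallest values of $H(u\mid\cR)$. By~\eqref{hypT} and~\eqref{entropy},
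$$(3/4-o(1))|T|\le H(T)\le2+\sum_{u\in T}H(u\mid\cR).$$
So the average of $H(u\mid\cR)$ over $T$, and hence over $A$, is at least $3/4-o(1)$. Averaging~\eqref{key} over $A$, we get
\begin{equation}\label{avg}
\frac{|V_i|}n+\frac1{2|A|}\sum_{u\in A}b(u,B)^2\le\frac14+o(1),
\end{equation}
uniformly in $B\subseteq V\setminus V_i$.

By~\eqref{label}, $Q_i$ is $i$-good. Hence $|V_i|\le(1/4+o(1))n$ for all four $i$, which implies (a). Now~\eqref{avg} and the Cauchy--Schwarz inequality give $\sum_{u\in A}|b(u,B)|=o(|A|)$ for all $B\subseteq V_j$. Thus \emph{$(A,V_j)$ is quasirandom for every $i$-good set $A$}, and in particular for $A=Q_i$.

We can therefore apply Corollary~\ref{forbid}(b) to $V_i\times V_i\times Q_i$ and the three sets $Q_j$ with $j\neq i$. Together with~\eqref{label}, it shows that
$$\sigma(x,y)=\sigma(x,u)\sigma(y,u)=s(x)s(y)$$
for almost all $(x,y,u)\in V_i\times V_i\times Q_i$. This proves (c). By (c), $V_i$ is $i$-good, so $(V_i,V_j)$ is quasirandom as well.
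\end{proof}

The next lemma has no exceptional vertices.

\begin{lemma}\label{every}
Let $v$ be any vertex.
\begin{enumerate}
\item[(a)] We have $\min_i d_i(v)=o(1)$.
\item[(b)] Suppose $d_i(v)=o(1)$ and $j\ne i$. Let $U$ be a set of at most two vertices other than $v$, and let $B$ be the intersection of $V_j^+$ or $V_j^-$ with a class of $\cP_U$. Then $|N(v)\cap B|=|B|/2+o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, along a subsequence, for each $i$ one of $V_i^+,V_i^-$ contains $\Omega(n)$ neighbors and $\Omega(n)$ non-neighbors of $v$. By Lemma~\ref{approx}, these four sets are pairwise quasirandom near-cliques. This contradicts Corollary~\ref{forbid}(d).

(b) We first check that the classification hardly depends on $v$. By~\eqref{label} and Lemma~\ref{approx}(b), for all but $o(n)$ vertices $x$, one of the four numbers $|\sigma(x,Q_l)|$ is $1-o(1)$ and the other three are $o(1)$. Since $|Q_l|\to\infty$, classifying by the sets $Q_l\setminus\{v\}$ instead changes the class of only $o(n)$ vertices.

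Define $\cR'$ like $\cR$, but with the new classes in place of the old ones, also in the definition of $B$. The set $T=(Q_1\cup\cdots\cup Q_4\cup U)\setminus\{v\}$ has at most $k$ elements, and $\cP_T$ refines $\cR'$. So $H(v\mid\cR')\ge3/4-o(1)$, by~\eqref{hyp}. Inequality~\eqref{key} holds equally for the new classes, and the change alters its right-hand side by $o(1)$. Hence
$$3/4-o(1)\le 3/4+o(1)-b(v,B)^2/2,$$
that is, $b(v,B)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Let $C_i$ be the larger of $V_i^+$ and $V_i^-$. By Lemma~\ref{approx}, $C_1,\ldots,C_4$ are pairwise quasirandom near-cliques of size $\Omega(n)$. Assign each vertex $v$ to an index $i$ that minimizes $d_i(v)$. By Lemma~\ref{every}(a), $v$ is adjacent either to all but $o(n)$ vertices of $C_i$, or to only $o(n)$ of them. In the first case put $v$ in $Y_i$ and set $t(v)=1$. In the second put $v$ in $Z_i$ and set $t(v)=-1$.

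Let $u,v\in Y_i\cup Z_i$ be distinct. Almost every $x\in C_i$ satisfies $\sigma(u,x)=t(u)$, $\sigma(v,x)=t(v)$, and, by Lemma~\ref{approx}(c), $d_i(x)=o(1)$. Fix such an $x\neq u,v$. Apply Lemma~\ref{every}(b) to $u$ with $U=\emptyset$, to $v$ with $U=\{u\}$, and to $x$ with $U=\{u,v\}$. It shows that for each $j\neq i$, every subset of $\{u,v,x\}$ is the trace of $|C_j|/8+o(n)$ vertices of $C_j$. By Corollary~\ref{forbid}(c), the triple is odd, so $\sigma(u,v)=t(u)t(v)$. Hence, for large $n$, $Y_i$ and $Z_i$ are cliques with no edge between them.

Finally, suppose an edge joins two different sets $Z_i$, say $w\in Z_1$ and $z\in Z_2$. The vertex $w$ has $o(n)$ neighbors in $C_1$, and $z$ has $o(n)$ neighbors in $C_2$. By Lemma~\ref{every}(b), up to $o(n)$ vertices, $N(w)\cup N(z)$ contains half of each of $C_1,C_2$ and three quarters of each of $C_3,C_4$. This contradicts Corollary~\ref{forbid}(d). So $G$ is stacked for large $n$, contrary to the choice of the sequence.
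\end{proof}

\section{Completing the proof of Theorem~\ref{main}}\label{count}

Put $f(n)=2^{3n^2/8+9n/4}$. Call a canonical partition \emph{balanced} if the sizes of any two of its four parts differ by at most $\sqrt n$. We need two direct counts.

\begin{claim}\label{lower}
$|\Can_n|\ge f(n)\,2^{-O(\log^2n)}$.
\end{claim}

\begin{proof}
Fix five sizes with sum $n$, within $1$ of $n/4,n/4,n/4,n/8,n/8$. There are $2^{9n/4-O(\log n)}$ ordered partitions of $V$ with these sizes. For each of them, $2^{3n^2/8-O(1)}$ graphs have these five sets as cliques and no edge between the last two.

Mark the first $\ell=\lceil2\log n\rceil$ vertices of each clique. For all but a proportion $5n2^{-\ell}=o(1)$ of the graphs, each clique is exactly the common neighborhood of its marked vertices. Count only these graphs. Such a graph and the marked vertices determine the partition, so no graph is counted more than $n^{5\ell}$ times.
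\end{proof}

\begin{claim}\label{upper}
There are $O(f(n))$ stacked graphs on $V$, and all but $f(n)2^{-\Omega(n)}$ of them have a balanced canonical partition.
\end{claim}

\begin{proof}
Number the cliques so that $Z_4$ is the largest of the $Z_i$. Put $X_i=Y_i\cup Z_i$, $Z=Z_1\cup Z_2\cup Z_3$, and $\Delta=\sum_i(|X_i|-n/4)^2$. There are $4^n$ choices for $(X_1,\ldots,X_4)$. The number of pairs of vertices in different parts $X_i$ is $m=3n^2/8-\Delta/2$, and $|X_4|\le n/4+\sqrt\Delta\le n/4+1+\Delta/4$. Therefore
\begin{equation}\label{weight}
4^n\,2^{m+|X_4|}\le 2f(n)\,2^{-\Delta/4}.
\end{equation}
Given the eight cliques, there are at most $2^{m-|Z||Z_4|}$ choices for the graph.

If $Z=\emptyset$, the partition is canonical, and there are $2^{|X_4|}$ choices for $Z_4$. By~\eqref{weight}, this case gives at most $2f(n)$ graphs, and the partitions with $\Delta\ge n/2$ give at most $2f(n)2^{-n/8}$. If $\Delta<n/2$, the partition is balanced.

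If $Z\ne\emptyset$ and $|Z_4|\le n/400$, then $|Z\cup Z_4|\le n/100$, so there are at most $2^{n/8}$ choices for $Z\cup Z_4$. This case gives at most $4^n2^{n/8}2^{3n^2/8}=f(n)2^{-n/8}$ graphs.

If $Z\ne\emptyset$ and $|Z_4|>n/400$, we sum over $r=|Z|$. By~\eqref{weight}, this case gives at most $2f(n)\sum_{r\ge1}n^r2^{-rn/400}=f(n)2^{-\Omega(n)}$ graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $a_n=|\Str_n|/f(n)$, and take $\epsilon$ from Theorem~\ref{dichotomy}. Since $f(n)\ge2^{3n/4}f(n-1)$, Lemma~\ref{cheapcount} shows that, for large $n$, at most $2^{-\epsilon n/2}a_{n-1}f(n)$ graphs in $\Str_n$ have an $\epsilon$-cheap vertex. All the others are stacked, so Claim~\ref{upper} gives
$$a_n\le O(1)+2^{-\epsilon n/2}a_{n-1}.$$
Hence $a_n$ is bounded, and only $f(n)2^{-\Omega(n)}$ string graphs have an $\epsilon$-cheap vertex. By Claim~\ref{upper} again, only $f(n)2^{-\Omega(n)}$ string graphs lack a balanced canonical partition. On the other hand, $|\Str_n|\ge f(n)2^{-O(\log^2n)}$, by Theorem~\ref{convex} and Claim~\ref{lower}. The theorem follows.
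\end{proof}

The proof also gives the estimate\footnote{The linear term $9n/4$ appears in~\cite{PRY}. The arXiv version pairs it with $\frac34\binom n2$, but the number of pairs across a partition into four equal parts is $3n^2/8$.}
$$|\Str_n|=2^{3n^2/8+9n/4+O(\log^2n)}.$$
It follows that the bound $2^{-cn}$ in Theorem~\ref{main} is best possible apart from the value of $c$. Indeed, adding six isolated vertices to any graph in $\Str_{n-6}$ produces a string graph that is not canonical, and $|\Str_{n-6}|\ge2^{-O(n)}|\Str_n|$.

\end{document}
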